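\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\sub}[1]{\par\bigskip\noindent\underline{\it #1}\par\nopagebreak\medskip}

\begin{document}

\centerline{\Large\bf Loss of the Initial Data}
\medskip
\centerline{\Large\bf in Self-Consistent Quantum Field Kinetics}
\vskip 1.2cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\medskip

A nonequilibrium Green function is the sum of a term carried by the initial data and a term generated by collisions. The theory of strong kinetic coupling omits the first term by assumption. We prove that this term decays in a closed system of lattice fermions with the self-consistent second-order self-energy. The result holds at every nonzero strength $U$ of an interaction that has a definite sign in one pair channel, on any lattice, in any bounded time-dependent field, and for every strictly mixed Gaussian initial state. The term lives for a time at most of order $W/U^2$, where $W$ is the one-particle energy scale, whatever the volume. This order is sharp. Every finite order of the kinetic expansion decays as well, and so do the full two-time Green functions. For finite clusters this proves, for mixed states, the artificial damping of Green functions known from simulations.

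\section{Introduction}

Real-time Green functions are the common tool for matter far from equilibrium, from nuclear collisions to driven solids. They obey the equations of Kadanoff and Baym \cite{KB} and of Keldysh \cite{Kel}. In his treatment of the quark-gluon plasma, Makhlin \cite{Mak} wrote their solution as a sum of two terms (see also \cite{Dan}),
\begin{equation}\label{split}
G^{\lessgtr}=G_{ret}\circ(\hbox{initial data})\circ G_{adv}
+G_{ret}\circ M^{\lessgtr}\circ G_{adv},
\end{equation}
where $M^\lessgtr$ are the self-energies. He called the kinetic coupling strong where the first term may be omitted, and he built a separate expansion for this regime. The omission requires a damped retarded propagator. In a closed system the damping has to be produced by the unknown solution itself. Its existence has been studied in three ways.

The first is to attach a reservoir. The self-energy is then given and the equations are linear. The loss of the initial data is known for a field in a thermal bath \cite{ABDM} and for free electrons connected to leads \cite{SA}. Even here it fails when a bound state is present \cite{Ste}.

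The second is to solve the nonlinear equations numerically. Simulations of relativistic fields show that the early history is forgotten \cite{BC}. Puig von Friesen, Verdozzi and Almbladh \cite{PVA} found damping even in small isolated Hubbard clusters, where the exact dynamics has none, and argued that it is a general property of self-consistent approximations. Later calculations confirmed this artificial damping \cite{SJB,Blo}. We know of no published proof of it.

The third is the rigorous study of the exact many-body problem \cite{CMP}. Aretz and Salmhofer \cite{AS} bound the Keldysh functional integral uniformly in the volume. Their bounds reach beyond short times when dissipation is put into the one-particle Hamiltonian. Madsen, Nam, Spohn and Tran \cite{MNST} prove the damping of the equilibrium correlator of a Fermi gas in dimension $d\ge4$, in the limit of weak coupling and for a short interval of kinetic time.

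Here we treat the self-consistent equations of a closed system at all times and at any coupling. We use the lowest conserving approximation that contains collisions, the second Born approximation with dressed lines. We need no translation invariance, no dispersion, no gradient expansion and no closeness to equilibrium.

Let $w_0(t)\in[0,1]$ be the fraction of the spectral weight that the first term of \eqref{split} carries at time $t$. Let the initial occupation numbers lie between $\varepsilon$ and $1-\varepsilon$. We show that $w_0(t)\to0$ and
\begin{equation}\label{intro}
\int_0^\infty w_0(t)^{9/2}\,dt\le\frac{5}{\nu\,\varepsilon(1-\varepsilon)}\,\frac{W}{U^2}.
\end{equation}
Here $\nu$ is the number of field components of one colour at a site, and $U$ and $W$ are defined in \eqref{sign} and \eqref{W}. In this approximation the regime of weak kinetic coupling is therefore always a transient. The reason is that the surviving initial data scatter on themselves. This process drains their weight, and the total drain cannot exceed the weight present at the start.

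Three ideas are borrowed. Self-energies are written as squares of half-diagrams, as in \cite{PSD}. The balance relation of Sec.~3.4 is the energy identity for Volterra equations with kernels of positive type \cite{GLS}. The sorting of diagrams by depth, taken from \cite{Mak}, is akin to their sorting by operator size in \cite{RSS}. What is new is the closed estimate of Sec.~4.2 and the decay that follows from it.

Section 2 defines the system and its electromagnetic signal. Section 3 sets up the equations, and Sec.~4 studies their kinetic expansion. In Sec.~5 we derive the decay, apply it to photon emission and to clusters, and show that the time scale in \eqref{intro} cannot be improved.

\section{The emitting system and its signal}

The quarks live on a finite set $\Lambda$ of sites. They have $N_c\ge2$ colours and $\nu$ further components (spin, Dirac, flavour). The one-particle space without colour is $\hh=\ell^2(\Lambda)\otimes\mathbb C^\nu$, of dimension $N=\nu|\Lambda|$, and $P_x$ projects on the site $x$. The Hamiltonian is
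\begin{equation}
{\cal H}(t)=\sum h_0(t)_{ab}\,q_a^\dagger q_b
+\frac12\sum{\cal V}_{ab,cd}\,q_a^\dagger q_b^\dagger q_dq_c .
\end{equation}
The Hermitian matrix $h_0(t)$ contains the hopping, the masses and any external field. It does not act on colour, and it is continuous and bounded in $t$. Otherwise it is arbitrary.

The pair interaction ${\cal V}$ is Hermitian and $SU(N_c)$ invariant. Let $S_\pm$ project on the symmetric and antisymmetric parts of $\hh\otimes\hh$. On colour-antisymmetric pairs ${\cal V}$ reduces to an operator ${\cal V}_+=S_+{\cal V}_+S_+$. On colour-symmetric pairs it reduces to ${\cal V}_-=S_-{\cal V}_-S_-$. The collisions will depend on the combination
\begin{equation}\label{V}
V=\sqrt{N_c-1}\;{\cal V}_++\sqrt{N_c+1}\;{\cal V}_-,\qquad
\lambda^2=\|\Tr_2V^2\|,
\end{equation}
where $\Tr_2$ is the trace over the second particle. We assume that the colour-antisymmetric channel has a definite sign and does not vanish at contact:
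\begin{equation}\label{sign}
\sigma\,VS_+\ \ge\ U\sum_x(P_x\otimes P_x)S_+,\qquad U>0,\quad \sigma=+1\hbox{ or }-1.
\end{equation}

Two examples should be kept in mind.

i) Screened colour-electric exchange is ${\cal V}=v(x-y)\,t^a\otimes t^a$, with $v\ge0$ of short range and $v(0)>0$. On colour-antisymmetric pairs $t^a\otimes t^a=-(N_c+1)/2N_c$. So \eqref{sign} holds with $\sigma=-1$, and $U=2\sqrt2\,v(0)/3$ for three colours. The constant $\lambda$ is bounded independently of the volume.

ii) The Hubbard model of either sign has $\nu=1$ and $N_c=2$, with spin in the role of colour. Here $V=\pm U\sum_xP_x\otimes P_x$ and $\lambda=U$.

We consider colour-neutral ensembles. Their Green functions are unit matrices in colour, and on $\hh$ they are
\begin{equation}
G^<_{ab}(t,s)=\langle q_b^\dagger(s)q_a(t)\rangle,\qquad
G^>_{ab}(t,s)=\langle q_a(t)q_b^\dagger(s)\rangle .
\end{equation}
Up to a factor $\gamma^0$ these are $-i{\bf G}_{01}$ and $i{\bf G}_{10}$ of \cite{Mak}. Their sum $A=G^<+G^>$ is the spectral function.

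As the observable we take the yield of photons in one mode. Let $j$ be the one-particle matrix of the current for this mode. Let $\chi(t)$ be the time window of the detector, including the phase of the photon. The quark loop with dressed lines gives, apart from kinematic and colour factors,
\begin{equation}\label{Y}
Y[G^<,G^>]=\int\!\!\int dt\,ds\;\chi(t)\overline{\chi(s)}\,
\Tr\big[j\,G^<(t,s)\,j^\dagger G^>(s,t)\big].
\end{equation}
We want to know when the first term of \eqref{split} stops contributing to $Y$.

\section{Equations of the self-consistent kinetics}

\sub{3.1. Positive kernels.}

A continuous matrix function $B(t,s)$ on $\hh$ is a positive kernel if $\sum_{a,b}e_a^\dagger B(t_a,t_b)e_b\ge0$ for all finite sets of times $t_a\geq0$ and vectors $e_a$. Equivalently,
\[
B(t,s)=b(t)b(s)^\dagger,
\]
where $b(t)$ is a continuous family of operators from an auxiliary Hilbert space into $\hh$. We denote this factor by the corresponding small letter. We write $B\le B'$ when $B'-B$ is a positive kernel. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$.

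The factorization gives $\|B(t,s)\|^2\le\|B(t,t)\|\,\|B(s,s)\|$. It also shows that the pairing of two positive kernels is nonnegative:
\begin{equation}
\langle B,B'\rangle_T=\int_0^T\!\!\int_0^T\Tr B(t,s)B'(s,t)\,dt\,ds
=\Big\|\int_0^Tb'(t)^\dagger b(t)\,dt\Big\|_2^2 .
\end{equation}

\sub{3.2. Initial state and self-energies.}

The initial density matrix is Gaussian, with occupation matrix $n=G^<(0,0)$. We take it to be strictly mixed,
\begin{equation}\label{mixed}
\varepsilon\le n\le1-\varepsilon,\qquad 0<\varepsilon\le\tfrac12 .
\end{equation}
This includes every colour-neutral ensemble $\exp(-\sum f_pa_p^\dagger a_p)$ with finite $f_p$, which is the class used in \cite{Mak}.

The first-order self-energy is Hermitian and linear in $G^<(t,t)$. We add it to $h_0(t)$ and call the sum $h(t)$. The direct and exchange diagrams of second order add up to
\[
2\Tr_2\{{\cal V}\Pi\,(G^\lessgtr(t,s)\otimes G^\lessgtr(t,s))\,{\cal V}\Pi\,(1\otimes G^\gtrless(s,t))\},
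\]
where $\Pi$ antisymmetrizes the pair, colour included. The partial traces of the two colour projectors are $(N_c\mp1)/2$, which explains \eqref{V}. With the notation
\begin{equation}
\Sigma[B_1,B_2;B_4](t,s)=\Tr_2\big\{V\,(B_1(t,s)\otimes B_2(t,s))\,V\,(1\otimes B_4(s,t))\big\}
\end{equation}
the self-energies are
\begin{equation}\label{M}
M^<[G]=\Sigma[G^<,G^<;G^>],\quad M^>[G]=\Sigma[G^>,G^>;G^<],\quad M[G]=M^<[G]+M^>[G].
\end{equation}

Closing the open line with a fourth positive kernel gives the square of a collision amplitude,
\begin{equation}\label{Phi}
\Phi(B_1,B_2;B_3,B_4)=\langle\Sigma[B_1,B_2;B_4],B_3\rangle_T
=\Big\|\int_0^T(b_3\otimes b_4)^\dagger\,V\,(b_1\otimes b_2)\,dt\Big\|_2^2 .
\end{equation}
So $\Phi$ is nonnegative. Being linear in each argument, it is also increasing in each. Taking $B_3$ of rank one, we see that $\Sigma$ is a positive kernel and increases with each of its arguments. Passing to the adjoint inside the norm gives
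\begin{equation}\label{sym}
\Phi(B_1,B_2;B_3,B_4)=\Phi(B_3,B_4;B_1,B_2).
\end{equation}
We abbreviate $\Phi(B,B;B,B)$ to $\Phi(B)$.

At equal times the matrices $B_i(t,t)$ are positive and may be bounded by their norms. Hence
\begin{equation}\label{eqtime}
\|\Sigma[B_1,B_2;B_4](t,t)\|\le\lambda^2\,\|B_1(t,t)\|\,\|B_2(t,t)\|\,\|B_4(t,t)\|.
\end{equation}
Finally, expand $\Sigma[A,A;A]$ with $A=G^<+G^>$. Of the eight positive terms, two are those of \eqref{M}. Therefore
\begin{equation}\label{eight}
M[G]\le\Sigma[A,A;A].
\end{equation}

\sub{3.3. The Schwinger--Dyson equations.}

The retarded propagator is $-i\theta(t-s)R(t,s)$, where for $t\ge s$
\begin{equation}\label{R}
\partial_tR(t,s)+ih(t)R(t,s)+\int_s^tM(t,u)R(u,s)\,du=0,\qquad R(s,s)=1 .
\end{equation}
Put $r(t)=R(t,0)$ and
\[
(R\circ E\circ R^\dagger)(t,s)=\int_0^tdu\int_0^sdv\,R(t,u)E(u,v)R(s,v)^\dagger .
\]
Then the split \eqref{split}, which is Eq.~(3.42) of \cite{Mak}, reads
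\begin{equation}\label{G}
\begin{aligned}
G^<(t,s)&=r(t)\,n\,r(s)^\dagger+(R\circ M^<\circ R^\dagger)(t,s),\\
G^>(t,s)&=r(t)(1-n)r(s)^\dagger+(R\circ M^>\circ R^\dagger)(t,s).
\end{aligned}
\end{equation}
Equations \eqref{M}, \eqref{R} and \eqref{G} are the Kadanoff--Baym equations in integral form. They are the system studied below.

\sub{3.4. The balance of spectral weight.}

For the moment let $h$ be any continuous Hermitian function and $M$ any positive kernel. Define
\[
(Ly)(t)=\dot y(t)+ih(t)y(t)+\int_0^tM(t,u)y(u)\,du .
\]
The solution of $Ly=f$ is $y(t)=r(t)y(0)+\int_0^tR(t,u)f(u)\,du$. The resolvent $R$ also obeys the adjoint equation
\[
\partial_sR(t,s)=iR(t,s)h(s)+\int_s^tR(t,u)M(u,s)\,du .
\]

Let $\hat A(t,s)$ equal $R(t,s)$ for $t\ge s$ and $R(s,t)^\dagger$ for $t\le s$. Use \eqref{R} in the first region and the adjoint equation in the second. In both regions
\[
(L\hat A(\cdot,s))(t)=\int_0^sM(t,u)R(s,u)^\dagger du,\qquad \hat A(0,s)=r(s)^\dagger .
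\]
Solving this equation gives $\hat A=rr^\dagger+R\circ M\circ R^\dagger$. The right side is the sum of the two lines of \eqref{G}. Thus
\begin{equation}\label{A}
A(t,s)=R(t,s)\quad(t\ge s),\qquad A(t,t)=1,\qquad\|R(t,s)\|\le1 ,
\end{equation}
the last bound because $A$ is a positive kernel.

Next take a matrix $m\ge0$ and a positive kernel $E$, and put
\[
\Gamma(t,s)=r(t)\,m\,r(s)^\dagger+(R\circ E\circ R^\dagger)(t,s).
\]
This kernel has the factor $\gamma(t)=\big(r(t)m^{1/2},\,\int_0^tR(t,u)e(u)\,du\big)$, and $L\gamma=(0,e)$. Hence
\[
\frac d{dt}\Tr\Gamma(t,t)=2\,{\rm Re}\int_0^t\Tr\big[E(t,u)A(u,t)-M(t,u)\Gamma(u,t)\big]du .
\]
Integration over $t$ gives the balance relation
\begin{equation}\label{bal}
\Tr\Gamma(T,T)+\langle\Gamma,M\rangle_T=\Tr m+\langle E,A\rangle_T .
\end{equation}

\sub{3.5. Existence and regularity of the solution.}

Call a pair $G^\lessgtr$ admissible if both are positive kernels and $G^<(t,t)+G^>(t,t)=1$. From an admissible pair we compute $h$ and $M^\lessgtr$, then $R$, and then a new pair by \eqref{G}. The new pair is admissible by Sec.~3.2 and \eqref{A}.

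Take two admissible pairs on $[0,T]^2$, and mark the second by a tilde. Let $d(t)$ be their largest distance on $[0,t]^2$. Below, $c$ denotes constants that depend on $T$ and on the system. The functions $h$ and $M^\lessgtr$ differ by at most $c\,d(t)$ on $[0,t]^2$. Further,
\[
(R-\tilde R)(t,s)=-\int_s^tR(t,u)\Big[i(h-\tilde h)(u)\tilde R(u,s)+\int_s^u(M-\tilde M)(u,v)\tilde R(v,s)\,dv\Big]du ,
\]
so $\|(R-\tilde R)(t,s)\|\le c\int_0^td(u)\,du$. By \eqref{G} the distance between the new pairs is also at most $c\int_0^td(u)\,du$. Successive iterates therefore differ by at most ${\rm const}\cdot(cT)^k/k!$. They converge to an admissible solution on every interval, and Gronwall's inequality shows that it is the only one. From now on $G$, $R$, $h$ and $M$ refer to this solution.

We need one bound on its rate of change that is uniform in time. By \eqref{eqtime} and \eqref{eight}, $M(t,s)=\mu(t)\mu(s)^\dagger$ with $\|\mu(t)\|\le\lambda$. For a unit vector $e$ put
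\[
y(t)=R(t,s)e,\qquad z(t)=\int_s^t\mu(u)^\dagger y(u)\,du .
\]
Equation \eqref{R} becomes $\dot y=-ihy-\mu z$, while $\dot z=\mu^\dagger y$. It follows that
\begin{equation}\label{yz}
|y(t)|^2+|z(t)|^2=1,\qquad|\dot y|\le\|h\|+\lambda,\qquad|z(t)|\le\lambda(t-s).
\end{equation}
Define
\begin{equation}\label{W}
W=\sup_t\|h(t)\|+2\lambda .
\end{equation}
For short-range hopping and interaction, $W$ is bounded independently of the volume. By \eqref{A} and \eqref{yz},
\[
e^\dagger[A(t,t)+A(s,s)-A(t,s)-A(s,t)]e=|y(t)-e|^2+|z(t)|^2\le W^2(t-s)^2 .
\]
The left side can only decrease if $A$ is replaced by a smaller kernel. So every positive kernel $\Gamma\le A$ has a factor with
\begin{equation}\label{lip}
\|\gamma(t)\|\le1,\qquad\|\gamma(t)-\gamma(s)\|\le W|t-s| .
\end{equation}

\section{The kinetic expansion}

\sub{4.1. Expansion in the depth of the collision history.}

We keep the exact retarded propagators and insert the split \eqref{G} into the lines of the self-energy, over and over. Let $G_{-1}^\lessgtr=0$, and for $k\ge0$
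\begin{equation}\label{Gk}
G_k^<=r\,n\,r^\dagger+R\circ M^<[G_{k-1}]\circ R^\dagger,\qquad
G_k^>=r(1-n)r^\dagger+R\circ M^>[G_{k-1}]\circ R^\dagger .
\end{equation}
Put $A_k=G_k^<+G_k^>$. Then $G_0^\lessgtr$ is the initial-data term of \eqref{split}, and $A_0=rr^\dagger$. The kernel $G_k$ sums the diagrams in which every branch reaches the initial data after at most $k$ collisions. Their weight at time $t$ is
\begin{equation}
w_k(t)=\frac1N\Tr A_k(t,t).
\end{equation}
Since $\Sigma$ is increasing, induction gives $0\le G_k^\lessgtr\le G^\lessgtr$. In particular $0\le w_k\le1$.

The expansion converges. Let $\Delta=A-A_{k-1}$. The six terms dropped in \eqref{eight} also increase with $G$, so
\begin{align*}
M[G]-M[G_{k-1}]&\le\Sigma[A,A;A]-\Sigma[A_{k-1},A_{k-1};A_{k-1}]\\
&\le\Sigma[\Delta,A;A]+\Sigma[A,\Delta;A]+\Sigma[A,A;\Delta].
\end{align*}
Put $\delta_k(t)=\|A(t,t)-A_k(t,t)\|^{1/2}$, so that $\delta_{-1}=1$. We have $A-A_k=R\circ(M[G]-M[G_{k-1}])\circ R^\dagger$. With \eqref{eqtime} and $\|R\|\le1$ this gives $\delta_k(t)\le\sqrt3\,\lambda\int_0^t\delta_{k-1}(u)\,du$. Therefore, at any coupling and in any volume,
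\begin{equation}\label{conv}
\delta_k(t)\le\frac{(\sqrt3\,\lambda t)^{k+1}}{(k+1)!}.
\end{equation}

Each order of the expansion remains strictly mixed:
\begin{equation}\label{epsk}
G_k^<\ge\varepsilon_kA_k,\qquad G_k^>\ge\varepsilon_kA_k,\qquad\varepsilon_k=\varepsilon^{3^k}.
\end{equation}
For $k=0$ this is \eqref{mixed}. If it holds for $k$, then
\[
M^\lessgtr[G_k]\ge\varepsilon_k^3\,\Sigma[A_k,A_k;A_k]\ge\varepsilon_k^3\,M[G_k].
\]
Since also $\varepsilon\ge\varepsilon_k^3$, Eq.~\eqref{Gk} gives it for $k+1$.

\sub{4.2. A bound on the collisions of a given depth.}

Consider first the initial-data term. The balance \eqref{bal} with $m=1$ and $E=0$ says that it cannot lose more than it has:
\begin{equation}\label{loss0}
\langle A_0,M\rangle_T=N\,(1-w_0(T))\le N .
\end{equation}
On the other hand $M\ge M[G_0]$. Let $e_a$ be the eigenvectors of $n$, with eigenvalues $n_a$, and let $K_a(t,s)=r(t)e_ae_a^\dagger r(s)^\dagger$. Then $A_0=\sum_aK_a$ and
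\[
M[G_0]=\sum_{a,b,c}\big[n_an_b(1-n_c)+(1-n_a)(1-n_b)n_c\big]\,\Sigma[K_a,K_b;K_c].
\]
The bracket is affine in each occupation number, so its minimum on $[\varepsilon,1-\varepsilon]^3$ is taken at a corner. The corner values are $\varepsilon(1-\varepsilon)$ and $1-3\varepsilon(1-\varepsilon)$, and the first does not exceed the second. Hence $M\ge\varepsilon(1-\varepsilon)\Sigma[A_0,A_0;A_0]$, and \eqref{loss0} gives
\begin{equation}\label{C0}
\Phi(A_0)\le C_0N,\qquad C_0=\frac1{\varepsilon(1-\varepsilon)} .
\end{equation}

For $k\ge1$ the balance contains a gain term as well. The symmetry \eqref{sym} lets us bound the gain at depth $k$ by the loss at depth $k-1$. Put
\[
\beta_k=\Phi(A,A_k;A_k,A_k),\qquad\beta_{-1}=0 .
\]
In the loss term we keep one exact line and bound the other two lines of $M$ by $G^\lessgtr\ge\varepsilon_kA_k$:
\begin{equation}\label{loss}
\langle A_k,M\rangle_T=\Phi(G^<,G^<;A_k,G^>)+\Phi(G^>,G^>;A_k,G^<)\ge\varepsilon_k^2\,\beta_k .
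\end{equation}
For the gain term, \eqref{eight} and \eqref{sym} give
\begin{equation}\label{gain}
\langle M[G_{k-1}],A\rangle_T\le\Phi(A_{k-1},A_{k-1};A,A_{k-1})=\beta_{k-1}.
\end{equation}
Insert both into \eqref{bal} with $m=1$ and $E=M[G_{k-1}]$. We obtain the closed inequality
\begin{equation}
\varepsilon_k^2\,\beta_k\le N+\beta_{k-1},\qquad k\ge0 .
\end{equation}
By induction $\beta_k\le(k+1)\,\varepsilon^{1-3^{k+1}}N$. Since $A_k\le A$,
\begin{equation}\label{Ck}
\Phi(A_k)\le C_kN,\qquad C_k=(k+1)\,\varepsilon^{1-3^{k+1}}\quad(k\ge1).
\end{equation}
The bounds \eqref{C0} and \eqref{Ck} do not depend on the length $T$ of the time interval.

\section{Loss of the initial data}

\sub{5.1. From bounded collision amplitudes to decay.}

A time integral of an amplitude can stay bounded merely because the amplitude oscillates. Condition \eqref{sign} excludes this. Let $\Gamma\le A$ be a positive kernel with $\Phi(\Gamma)\le CN$ for all $T$. By \eqref{Phi},
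\[
\Phi(\Gamma)=\|Q_++Q_-\|_2^2,\qquad
Q_\pm=\int_0^T(\gamma\otimes\gamma)^\dagger\,VS_\pm\,(\gamma\otimes\gamma)\,dt .
\]
The operator $\gamma\otimes\gamma$ preserves the exchange symmetry. So $Q_+$ and $Q_-$ act on orthogonal subspaces, and $\Phi(\Gamma)\ge\Tr Q_+^2$. With $\gamma_x=P_x\gamma$, condition \eqref{sign} gives
\[
\sigma Q_+\ge UZ\ge0,\qquad
Z=\sum_x\int_0^T(\gamma_x\otimes\gamma_x)^\dagger S_+(\gamma_x\otimes\gamma_x)\,dt .
\]
For operators $0\le X\le X'$ one has $\Tr(X'^2-X^2)=\Tr(X'-X)(X'+X)\ge0$. Hence
\begin{equation}\label{Z}
U^2\Tr Z^2\le CN .
\end{equation}

Write $\Gamma_{xy}=P_x\Gamma P_y$. In $\Tr Z^2$ the sites $x,y$ and the times $t,s$ contribute
\[
\Tr\big[S_+(X\otimes X)\big]=\tfrac12\big[(\Tr X)^2+\Tr X^2\big],\qquad
X=\Gamma_{xy}(t,s)\Gamma_{xy}(t,s)^\dagger .
\]
All these contributions are nonnegative, and we may let $T\to\infty$:
\begin{equation}\label{L4}
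\sum_{x,y}\int_0^\infty\!\!\int_0^\infty\|\Gamma_{xy}(t,s)\|_2^4\,dt\,ds\le\frac{2CN}{U^2}.
\end{equation}

Now keep only $x=y$ and times near the diagonal. Let $p_x(t)=\nu^{-1}\Tr\Gamma_{xx}(t,t)$. By \eqref{lip}, $\|\gamma_x(t+\tau)-\gamma_x(t)\|_2\le\sqrt\nu\,W\tau$. Therefore
\[
\sqrt\nu\,\|\Gamma_{xx}(t,t+\tau)\|_2\ge|\Tr\gamma_x(t)\gamma_x(t+\tau)^\dagger|
\ge\nu\big(p_x(t)-\sqrt{p_x(t)}\,W\tau\big).
\]
Integrate the fourth power over $0\le\tau\le\sqrt{p_x(t)}/W$. The regions $s>t$ and $s<t$ contribute equally, so the left side of \eqref{L4} is at least
\[
\frac{2\nu^2}{5W}\sum_x\int_0^\infty p_x(t)^{9/2}\,dt .
\]
The average of $p_x$ over the sites is $w(t)=N^{-1}\Tr\Gamma(t,t)$. Convexity and $N=\nu|\Lambda|$ now give
\begin{equation}\label{dec}
\int_0^\infty w(t)^{9/2}\,dt\le\frac{5CW}{\nu U^2}.
\end{equation}
By \eqref{lip}, $\sqrt w$ is a Lipschitz function. So \eqref{dec} forces $w(t)\to0$.

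\sub{5.2. Decay of the Green functions.}

Apply this to $\Gamma=A_k$. We arrive at the main result.

\medskip
{\it Under the conditions \eqref{sign} and \eqref{mixed}, the solution of \eqref{M}, \eqref{R}, \eqref{G} satisfies, for every $k\ge0$,
\begin{equation}\label{main}
\int_0^\infty w_k(t)^{9/2}\,dt\le\frac{5C_kW}{\nu U^2},\qquad\lim_{t\to\infty}w_k(t)=0,
\end{equation}
with $C_k$ given by \eqref{C0} and \eqref{Ck}.}
\medskip

The case $k=0$ is \eqref{intro}. It controls the whole first term of \eqref{split}, because $N^{-1}\|G_0^\lessgtr(t,s)\|_2^2\le w_0(t)$. Revivals of $w_0$ are not excluded, but their duration is limited. The set of times at which $w_0(t)\ge\eta$ has total length at most $5C_0W/(\nu U^2\eta^{9/2})$.

The higher orders control the full Green functions. Write $G^\lessgtr=G_k^\lessgtr+(G^\lessgtr-G_k^\lessgtr)$. Both parts are positive kernels. Bound the first by its weight at time $t$, and the second by \eqref{conv} at time $s$:
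\begin{equation}\label{two}
N^{-1/2}\|G^\lessgtr(t,s)\|_2\le w_k(t)^{1/2}+\frac{(\sqrt3\,\lambda s)^{k+1}}{(k+1)!}.
\end{equation}
The same bound holds for $A$, and so for $R$. Let $t\to\infty$ and then $k\to\infty$.

\medskip
{\it For every fixed $s$, the functions $G^<(t,s)$, $G^>(t,s)$ and $R(t,s)$ tend to zero as $t\to\infty$. The bounds \eqref{main} and \eqref{two} do not contain the volume.}
\medskip

These results also describe the kinetic expansion itself. By \eqref{conv} it converges faster than any geometric series at each fixed time. It never converges uniformly in time, since $w_k(t)\to0$ while the full weight stays equal to one. The initial data reach late times only through diagrams of unbounded depth.

\sub{5.3. The photon yield.}

For positive kernels the yield \eqref{Y} is again a square, $Y[B,B']=\|\int\chi\,b'^\dagger j\,b\,dt\|_2^2$. The strong-coupling prescription computes it from the collision terms $G_c^\lessgtr=G^\lessgtr-G_0^\lessgtr$ alone. The error is
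\[
Y[G^<,G^>]-Y[G_c^<,G_c^>]=Y[G_0^<,G^>]+Y[G_c^<,G_0^>].
\]
In each term bound the factor of $G_0$ in the Hilbert--Schmidt norm and the other factor by \eqref{lip}. The Schwarz inequality in $t$ then gives
\begin{equation}
0\le Y[G^<,G^>]-Y[G_c^<,G_c^>]\le N\|j\|^2\int|\chi(s)|\,ds\int|\chi(t)|\,w_0(t)\,dt .
\end{equation}
So the prescription gives a lower bound on the loop \eqref{Y}. Its error per unit volume is linear in $w_0$, and it vanishes when a fixed window is moved to late times.

\sub{5.4. Finite clusters.}

In a small system a second estimate is better. For $\Gamma=A_0$ we may take $\gamma=r$. Then $Z$ acts on $\hh\otimes\hh$, and $\Tr Z\le N(\Tr Z^2)^{1/2}$. On the other hand
\[
\Tr Z\ge\frac{\nu^2}2\sum_x\int_0^Tp_x^2\,dt\ge\frac{\nu N}2\int_0^Tw_0^2\,dt .
\]
Together with \eqref{Z} this bounds $\int w_0^2\,dt$ from above. A lower bound comes from \eqref{yz}, which gives $w_0(t)\ge1-\lambda^2t^2$. Thus
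\begin{equation}\label{cluster}
\frac8{15\lambda}\le\int_0^\infty w_0(t)^2\,dt\le\frac{2\sqrt{C_0N}}{\nu U}.
\end{equation}
Neither side depends on the hopping or on the external field. For a given Hubbard cluster $\lambda=U$, and the lifetime of the initial data is of order $1/U$, however small $U$ is.

The exact spectral function of a cluster with a constant Hamiltonian is a finite sum of oscillating exponentials. It returns arbitrarily close to its initial value at arbitrarily late times. So the self-consistent second Born approximation produces an artificial damping of the Green functions in every Hubbard cluster with $U\neq0$ and every state of the class \eqref{mixed}. The simulations of \cite{PVA} start from the ground state, which is outside this class.

\sub{5.5. The time scale cannot be improved.}

Take the Hubbard model on a cubic torus of dimension $d\ge3$, with nearest-neighbour hopping $\kappa>0$ and $n=1/2$. The iteration of Sec.~3.5, started from the free functions, preserves $G^<=G^>=A/2$ and the invariance under translations in space and time. The solution has the same properties. The mean field is a constant, which we subtract from $h_0$. Then $W\le2d\kappa+2U$ and
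\[
M(x,t)=\frac{U^2}4\,|R(x,t)|^2R(x,t),\qquad t\ge0 .
\]

Let $R_f=e^{-ih_0t}$ be the free propagator. Let $*$ denote the causal convolution in space and time, and put $\|f\|_p^p=\int_0^T\sum_x|f(x,t)|^pdt$. Equation \eqref{R} reads $R=R_f-R_f*M*R$. Convolutions commute, and $R_f^{*(l+1)}(t)=t^lR_f(t)/l!$. Hence
\[
R=\sum_{l\ge0}(-1)^l\Big(\frac{t^l}{l!}R_f\Big)*M^{*l}.
\]
Put $\xi(T)=T\|M\|_1$. Young's inequality gives $\|R\|_3\le\|R_f\|_3\,e^{\xi}$, and therefore
\begin{equation}\label{boot}
\xi(T)=\frac{U^2T}4\,\|R\|_3^3\le\frac{U^2T}4\,\|R_f\|_3^3\;e^{3\xi(T)} .
\end{equation}

We now use the $\ell^3$ dispersion of free waves, as in \cite{MNST}. On the infinite lattice $|R_f(x,t)|=\prod_i|J_{x_i}(2\kappa t)|$, so
\[
\|R_f\|_3^3\le\frac{I_d}\kappa,\qquad I_d=\int_0^\infty\Big(\sum_l|J_l(2\tau)|^3\Big)^dd\tau .
\]
The addition theorem $\sum_lJ_l(\zeta)^2e^{il\theta}=J_0(2\zeta\sin\frac\theta2)$ and Parseval's identity give
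\[
\sum_lJ_l(\zeta)^4=\frac1{2\pi}\int_0^{2\pi}J_0\Big(2\zeta\sin\frac\theta2\Big)^2d\theta=O\Big(\frac{\ln\zeta}\zeta\Big),
\]
since $J_0(u)^2=O(1/(1+|u|))$. As $\sum_lJ_l^2=1$, the Schwarz inequality gives $\sum_l|J_l|^3=O((\ln\zeta/\zeta)^{1/2})$. Thus $I_d$ is finite for $d\ge3$.

Let $T_*=\kappa/(6I_dU^2)$. The propagator on the torus is the periodization of that on the infinite lattice. On $[0,T_*]$ the latter decays faster than exponentially in $x$, so $\|R_f\|_3^3\le2I_d/\kappa$ on every large enough torus. For $T\le T_*$, Eq.~\eqref{boot} then gives $\xi\le e^{3\xi}/12$. This is false at $\xi=1/4$. Since $\xi$ is continuous and starts from zero, it stays below $1/4$. By \eqref{loss0},
\[
1-w_0(T)\le\int_0^T\!\!\int_0^T\|M(t,s)\|\,dt\,ds\le2\xi(T)\le\frac12,\qquad T\le T_* .
\]
Also $w_0(t)\ge1-U^2t^2\ge1/2$ for $t\le1/(\sqrt2\,U)$. The larger of the two times is at least a constant multiple of $W/U^2$. Together with \eqref{main} this gives the following.

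\medskip
{\it For this model, at every ratio $U/\kappa$ and on all sufficiently large tori,
\begin{equation}
c_d\,\frac W{U^2}\le\int_0^\infty w_0(t)^{9/2}\,dt\le20\,\frac W{U^2},
\end{equation}
where $c_d>0$ depends only on the dimension.}

\sub{5.6. The role of the assumptions.}

i) Some mixing of the initial state is needed. For $n=0$ or $n=1$ the self-energies \eqref{M} vanish and $w_0\equiv1$. For arbitrary $0\le n\le1$, the mixed part of the initial data still decays. Indeed, $\Gamma=r\,n(1-n)\,r^\dagger$ lies below both $G^<$ and $G^>$. By \eqref{bal},
\[
2\Phi(\Gamma)\le\langle\Gamma,M\rangle_T\le\Tr n(1-n)\le N/4 ,
\]
and \eqref{dec} holds for this kernel with $C=1/8$.

ii) The interaction may be switched on gradually, which is a usual way to prepare a correlated state. Let $V(t)$ be continuous and bounded, with $\sigma V(t)S_+\ge0$ at all times and with \eqref{sign} valid for $t\ge t_0$. In \eqref{Phi} one writes $V(t)$ under the integral, $\lambda$ becomes a supremum over $t$, and $Z$ is integrated from $t_0$. Nothing else changes. So \eqref{main} holds with the integral starting at $t_0$, whatever the duration of the switching.

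iii) For $k=0$ we used only that $M^\lessgtr$ are not smaller than the second-order kernels \eqref{M} and that $\|M(t,t)\|\le\lambda^2$. So \eqref{intro} also holds when positive self-energies due to leads or to a given gluon background are added, with $\lambda^2$ replaced by $\sup_t\|M(t,t)\|$.

\section{Conclusion}

In the self-consistent second-order theory of a closed system, the disappearance of the initial-data term follows from the equations. It takes place at any nonzero coupling, for any strictly mixed Gaussian state, and in an arbitrary bounded external field. The time $W/U^2$, familiar from the golden rule at weak coupling, bounds the lifetime of this term at all couplings. The same mechanism damps the full two-time Green functions. It is equally at work in a finite cluster, where the damping is an artifact and occurs within a time of order $\sqrt N/U$.

The result has definite limits. It concerns the self-consistent equations and says nothing about their accuracy as an approximation to the exact dynamics. It does not assert thermalization: the collision term still depends on the initial state, at least through the conserved quantities. The exponent $9/2$ and the constants $C_k$ are not claimed to be optimal.

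Three cases remain outside the method: pure initial states, interactions that violate \eqref{sign}, and schemes in which the gluon line is itself dressed self-consistently. In the last case screening could weaken the low-frequency scattering on which Sec.~4.2 relies, and a lower bound on the screened interaction would be needed.

\end{document}
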